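\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\def\eps{\varepsilon}
\def\d{\,{\rm d}}
\def\div{{\rm div}}
\def\RR{\mathbb{R}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}_\Gamma}
\def\oa{\overline{a}}
\def\ua{\underline{a}}
\def\lin{\Omega_{\rm lin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\title[Identifiability of $a(x,u)$ and $c(x)$]{A sharp identifiability criterion for diffusion and absorption coefficients in a quasilinear elliptic problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize when two equations of the form $-\div(a(x,u)\nabla u)+c(x)u=0$ have the same Dirichlet-to-Neumann map. The dimension is $n\ge2$, and $a$ is Lipschitz continuous in $x$ and only measurable in $u$. Both coefficients are identifiable if and only if $c$ vanishes in the interior of the set where $a$ is independent of $u$. For smooth coefficients and $n\ge3$, measurements on any open part of a smooth boundary suffice.
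\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded Lipschitz domain. We ask whether the coefficients $a=a(x,u)$ and $c=c(x)$ in
\begin{equation}\label{eq:quasi}
-\div(a(x,u)\nabla u)+cu=0\quad\text{in }\Omega,\qquad u=g\quad\text{on }\partial\Omega,
\end{equation}
can both be recovered from the \emph{Dirichlet-to-Neumann map}
\[
\Lambda_{a,c}:\ g\mapsto a(x,u)\partial_\nu u .
\]
We call $(a,c)$ \emph{admissible} if $a$ lies between positive constants, is uniformly Lipschitz in $x$ and is measurable in $u$, and if $c\ge0$ is bounded; see Assumption~\ref{ass:1}. For a nonempty open set $\Gamma\subset\partial\Omega$, the map $\Lambda^\Gamma_{a,c}$ records the flux on $\Gamma$ for all $g$ that equal some constant outside $\Gamma$. We treat two settings:
\begin{itemize}
\item[(I)] $\Gamma=\partial\Omega$, without further hypotheses;
\item[(II)] $\Gamma$ is arbitrary, $n\ge3$, $\partial\Omega$ is smooth, $a\in C^\infty(\overline\Omega\times\RR)$ and $c\in C^\infty(\overline\Omega)$.
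\end{itemize}
The answer depends on the set where the diffusion is linear. Put
\[
\oa(x)=\operatorname*{ess\,sup}_{u\in\RR}a(x,u),\qquad
\ua(x)=\operatorname*{ess\,inf}_{u\in\RR}a(x,u),\qquad
\lin(a)=\{x\in\Omega:\oa(x)=\ua(x)\}.
\]

\begin{theorem}\label{thm:main}
Let $(a_1,c_1)$ and $(a_2,c_2)$ be admissible pairs in setting {\rm(I)} or {\rm(II)}. Then $\Lambda^\Gamma_{a_1,c_1}=\Lambda^\Gamma_{a_2,c_2}$ if and only if there is a positive Lipschitz function $\psi$ on $\overline\Omega$, equal to $1$ on $\partial\Omega$, such that
\begin{itemize}
\item[(i)] $a_2(x,u)=\psi(x)^2a_1(x,\psi(x)u)$ for all $x$ and a.e.\ $u$;
\item[(ii)] $\nabla\psi=0$ a.e.\ in $\Omega\setminus\lin(a_1)$;
\item[(iii)] $-\div(\oa_1\nabla\psi)+c_1\psi=c_2/\psi$ in $\Omega$ and $\partial_\nu\psi=0$ on $\Gamma$, in the weak sense.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
In either setting, $\Lambda^\Gamma_{a,c}$ determines $(a,c)$ among all admissible pairs of that setting if and only if $c=0$ a.e.\ in the interior of $\lin(a)$. In particular, $a(x,u)$ and $c(x)$ are both determined whenever $a(x,\cdot)$ is essentially nonconstant for a dense set of points $x$.
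\end{corollary}

Three earlier results concern special cases of this question. Egger, Pietschmann and Schlottbom \cite{EPS1}, whose paper is our starting point, proved uniqueness of $a$ and $c$ for $n\in\{2,3\}$ when $a=a(u)$ is continuous and independent of $x$; see \cite{EPS2} for the recovery of such coefficients in the presence of other lower order terms. For coefficients independent of $x$, condition (i) shows that $\psi^2=\oa_2/\oa_1$ is constant, so $\psi=1$ and we recover their conclusion. Sun \cite{Sun} proved uniqueness of a sufficiently regular $a(x,u)$ when $c=0$. Arridge and Lionheart \cite{AL} showed that uniqueness fails for $a=a(x)$ and $c=c(x)$, because of the substitution $u_1=\psi u_2$. Theorem~\ref{thm:main} says that this substitution is the only obstruction, and that $\psi$ can vary only where the equation is linear.

In the linear case, uniqueness can be restored by piecewise structure \cite{Ha}. It is also known for other equations that a nonlinearity can remove a gauge, see \cite{LJ} for an inverse source problem and \cite{CG} for equations of $p$-Laplace type. Recently, the linear problem with local data was solved for smooth coefficients \cite{O1,CFKU}, and we use \cite{CFKU} in setting (II). On this basis, Lin \cite{Lin} treated smooth equations $\div J(x,u,\nabla u)=0$. There, as in \cite{Sun}, all constants are solutions. In \eqref{eq:quasi} the absorption destroys this property, so one has to linearize at solutions which are themselves unknown.

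Section~\ref{sec:prelim} treats the forward problem and determines $a$ on $\Gamma$. Section~\ref{sec:linear} provides the result we need for the linearized equation. The two main steps follow. In Section~\ref{sec:U} we use large boundary data to show that the Kirchhoff transforms of corresponding solutions differ by a fixed factor $\psi$. In Section~\ref{sec:ac} we derive differential inequalities for $\oa_i$ and $\ua_i$ which force (ii). Section~\ref{sec:disc} comments on the hypotheses.

\section{Preliminaries}\label{sec:prelim}

\begin{assumption}\label{ass:1}
The function $a:\overline\Omega\times\RR\to\RR$ is Borel measurable, $c\in L^\infty(\Omega)$, and for some $\alpha\in(0,1)$ and all $x,y,u$,
\[
\alpha\le a(x,u)\le\frac1\alpha,\qquad |a(x,u)-a(y,u)|\le\frac{|x-y|}{\alpha},\qquad 0\le c(x)\le\frac1\alpha .
\]
\end{assumption}

When comparing two pairs we use a common $\alpha$. The functions $\oa$ and $\ua$ are Lipschitz, so $\lin(a)$ is closed in $\Omega$. If $N\subset\RR$ is a null set and $u\in H^1(\Omega)$, then $\nabla u=0$ a.e.\ on $u^{-1}(N)$. We therefore identify coefficients that differ only on $\overline\Omega\times N$. Using a countable dense set of points $x$, we find a Borel null set $N$ such that each $u\notin N$ is a Lebesgue point of $a(x,\cdot)$ for all $x$. After setting $a(\cdot,u)=\oa$ for $u\in N$, we have $\ua\le a\le\oa$ everywhere.

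Let $\nabla_xa$ be zero where it does not exist, and define
\[
A(x,u)=\int_0^ua(x,r)\d r,\qquad E(x,u)=\int_0^u\nabla_xa(x,r)\d r,\qquad H(x,\cdot)=A(x,\cdot)^{-1}.
\]

\begin{lemma}
The Kirchhoff transform $u\mapsto U=A(x,u)$ is a bijection of $H^1(\Omega)$, and
\begin{equation}\label{eq:chain}
a(x,u)\nabla u=\nabla U-E(x,u).
\end{equation}
\end{lemma}

\begin{proof}
Both $F=A$ and $F=H$ satisfy $|F(x,r)-F(y,s)|\le C(|r-s|+|r||x-y|)$ and $F(x,0)=0$, so they act on $H^1(\Omega)$ and on traces. Formula \eqref{eq:chain} holds locally if $a$ is mollified in $u$ and $x$. Remove first the mollification in $x$. The corresponding functions $E$ converge for a.e.\ $x$ and all rational $u$, hence for all $u$, since they are uniformly Lipschitz in $u$. Then remove the mollification in $u$. Now $E$ converges uniformly, $a$ converges outside $\overline\Omega\times N$, and $\nabla u=0$ a.e.\ on $u^{-1}(N)$. Dominated convergence applies in both steps.
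\end{proof}

Thus \eqref{eq:quasi} is equivalent to
\begin{equation}\label{eq:semi}
-\Delta U+\div E(x,H(x,U))+cH(x,U)=0\quad\text{in }\Omega,\qquad U=A(x,g)\quad\text{on }\partial\Omega.
\end{equation}
Let $\C$ be the class of operators
\[
LV=-\Delta V+\div(bV)+qV,\qquad |b|\le\alpha^{-2},\quad 0\le q\le\alpha^{-2},
\]
with measurable coefficients. We write
\[
L^*w=-\Delta w-b\cdot\nabla w+qw,\qquad \B_L(V,w)=\int_\Omega(\nabla V-bV)\cdot\nabla w+qVw\d x .
\]
Every sequence in $\C$ has a subsequence $L_k$ whose coefficients converge weakly-$*$ to those of some $L\in\C$. If also $V_k\rightharpoonup V$ in $H^1(\Omega)$, then $\B_{L_k}(V_k,w)\to\B_L(V,w)$. We refer to this as the compactness of $\C$. We also use unique continuation: a solution of $LV=0$ on a connected open set is zero if it vanishes on a nonempty open subset (see \cite{KT}; for $n=2$ one may add a dummy variable).

\begin{lemma}\label{lem:C}
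For $L\in\C$ and $G\in H^1(\Omega)$ there is a unique $V\in G+H^1_0(\Omega)$ with $LV=0$. With positive constants $C,\gamma,\mu$ depending only on $\alpha$ and $\Omega$,
\[
\|V\|_{H^1(\Omega)}\le C\|G\|_{H^1(\Omega)},\qquad \|V\|_{C^\gamma(\overline\Omega)}\le C\|G\|_{W^{1,\infty}(\Omega)},
\]
and $V\ge\mu$ whenever $\alpha\le G\le1/\alpha$ and $|\nabla G|\le1/\alpha$.
\end{lemma}

\begin{proof}
The operator $L^*:H^1_0\to H^{-1}$ obeys the maximum principle and is invertible \cite[Theorems 8.1, 8.3]{GT}. Hence $L$ is invertible. If the first estimate failed, there would be solutions with $\|V_k\|_{H^1}=1$ and $G_k\to0$. Compactness and uniqueness give $V_k\to0$ in $L^2$, and testing with $V_k-G_k$ yields a contradiction. The second estimate follows from \cite[Theorems 8.15, 8.29]{GT}.

Let $G\ge\alpha$, let $V_-=\max(-V,0)$, and let $0\le w\in H^1_0\cap L^\infty$ solve $L^*w=1$. Testing $LV=0$ with $w\min(V_-/\eps,1)$ and letting $\eps\to0$ gives $\int V_-=\B_L(V_-,w)\le0$. So $V\ge0$, and for Lipschitz $G$ Harnack's inequality \cite[Theorem 8.20]{GT} gives $V>0$ on $\overline\Omega$. The uniform lower bound follows by compactness and the H\"older estimate.
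\end{proof}

\begin{theorem}\label{thm:exist}
For every $g\in H^1(\Omega)$, problem \eqref{eq:quasi} has a unique solution $u\in H^1(\Omega)$. The difference of any two solutions of the equation in \eqref{eq:semi} is annihilated by some $L\in\C$.
\end{theorem}

\begin{proof}
For $U=A(x,u)$ and $U'=A(x,u')$ take
\begin{equation}\label{eq:quot}
b=\frac{E(x,u')-E(x,u)}{U'-U},\qquad q=c\,\frac{u'-u}{U'-U},
\end{equation}
with the values $(\nabla_xa/a)(x,u)$ and $c/a(x,u)$ where $U'=U$. This proves the last claim and uniqueness. For existence, freeze $U\in L^2(\Omega)$ in the lower order terms of \eqref{eq:semi} and solve the Poisson problem. This defines a continuous compact map $S$ on $L^2(\Omega)$. If $U=\lambda S(U)$ with $0\le\lambda\le1$, then \eqref{eq:quot} with $U'=0$ and Lemma~\ref{lem:C} bound $U$ independently of $\lambda$. So $S$ has a fixed point \cite[Theorem 11.3]{GT}.
\end{proof}

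\begin{definition}
Let $\D$ consist of the functions in $C_c^\infty(\RR^n)$ that vanish near $\partial\Omega\setminus\Gamma$, and let $H^1_\Gamma$ be its closure in $H^1(\Omega)$. With $u$ solving \eqref{eq:quasi}, set
\[
\langle\Lambda^\Gamma_{a,c}g,v\rangle=\int_\Omega a(x,u)\nabla u\cdot\nabla v+cuv\d x,\qquad g\in\RR+H^1_\Gamma,\quad v\in H^1_\Gamma .
\]
\end{definition}

This number depends only on the traces of $g$ and $v$. Condition (iii) is likewise understood with test functions in $H^1_\Gamma$. The boundary values of $a$ are found from concentrating data, in the spirit of \cite{KV,EPS1}.

\begin{lemma}\label{lem:bdry}
The map $\Lambda^\Gamma_{a,c}$ determines $A$ on $\Gamma\times\RR$.
\end{lemma}

\begin{proof}
Let $x_0\in\Gamma$. Choose bounded harmonic functions $e_k\in H^1_\Gamma$ with $\|\nabla e_k\|_{L^2}=1$ whose traces have supports shrinking to $x_0$. Then $e_k\rightharpoonup0$ in $H^1(\Omega)$, and by Caccioppoli's inequality $|\nabla e_k|^2\d x$ converges to the unit mass at $x_0$. Choose $\eps_k>0$ with $\eps_k\|e_k\|_{L^\infty}\to0$. For $t\in\RR$ put $G_k=(A(x,t+\eps_ke_k)-A(x,t))/\eps_k$, so that
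\[
|G_k|\le C|e_k|,\qquad \nabla G_k=a(x,t+\eps_ke_k)\nabla e_k+O(|e_k|).
\]
The corresponding difference quotient $W_k\in G_k+H^1_0$ of solutions of \eqref{eq:semi} satisfies $L_kW_k=0$ with $L_k\in\C$. It is bounded in $H^1$, uniformly in $t$, and tends to zero in $L^2$ by compactness. As $e_k$ is harmonic,
\begin{align*}
\eps_k^{-1}\langle\Lambda^\Gamma_{a,c}(t+\eps_ke_k)-\Lambda^\Gamma_{a,c}t,e_k\rangle
&=\B_{L_k}(W_k,e_k)=\int_\Omega\nabla G_k\cdot\nabla e_k\d x+o(1)\\
&=\int_\Omega a(x,t+\eps_ke_k)|\nabla e_k|^2\d x+o(1),
\end{align*}
with errors bounded uniformly in $t$. The integral of this expression from $t=0$ to $t=u$ converges to $A(x_0,u)$.
\end{proof}

\section{Uniqueness for the linearized problem}\label{sec:linear}

Let $L_1,L_2\in\C$. We say that solutions $V_i\in H^1(\Omega)$ of $L_iV_i=0$ \emph{match} if $V_1=V_2$ on $\Gamma$ and $\B_{L_1}(V_1,w)=\B_{L_2}(V_2,w)$ for all $w\in H^1_\Gamma$.

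\begin{theorem}\label{thm:linear}
Assume that $\Gamma=\partial\Omega$, or that $n\ge3$ and $\partial\Omega,b_i,q_i$ are smooth. Suppose that the solutions with boundary value $h$ match for every $h\in\D$. Then there is a positive function $m$, belonging to $W^{2,p}_{\rm loc}(\Omega)$ for all $p<\infty$, with
\begin{equation}\label{eq:gauge}
b_2=b_1+2\nabla m/m,\qquad q_2m=-\Delta m-b_1\cdot\nabla m+q_1m,
\end{equation}
and all matching solutions satisfy $V_2=mV_1$.
\end{theorem}

The relations \eqref{eq:gauge} are equivalent to $L_2(mV)=mL_1V$ for all $V$. In the smooth case we deduce the theorem from \cite{CFKU}. For full data, related results are \cite{CY} in the plane, \cite{Po,KU} for more regular drifts, and \cite{CR} for Lipschitz conductivities. Since our drift is only bounded, we give a proof. It borrows from \cite{O1,CFKU} the idea of continuing a Green function of $L_1$ as a solution for $L_2$. With full data this can be done on half-spaces, using a variant of the convexified Carleman estimate in \cite{ST}.

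Extend $b_i,q_i$ by zero and fix an open ball $Q\supset\overline\Omega$. In this section $\|\cdot\|$ is the $L^2$ norm and $\|v\|_s=\|(\tau+|\xi|)^s\hat v\|$.

\begin{lemma}\label{lem:carleman}
Let $P\in\{L_i,L_i^*\}$, let $\ell$ be affine with $|\nabla\ell|=1$, and put $P_\tau=e^{\tau\ell}Pe^{-\tau\ell}$. There are $C$ and an integer $\tau_0\ge2$, independent of $\ell$, such that
\[
\tau^{-1}\|v\|_1\le C\|P_\tau v\|_{-1},\qquad \|v\|_{L^2(B)}\le C\delta^{3/4}e^{\delta\tau}\|P_\tau v\|_{-1}
\]
for all $\tau\ge\tau_0$, all $v\in H^1_0(Q)$ extended by zero, and all balls $B$ of radius $8\delta\le1$.
\end{lemma}

\begin{proof}
We may take $\ell=x_n$ and $v\in C_c^\infty(Q)$. Let $\rho=\tau x_n+Mx_n^2/2$ and $D=(-\Delta_{x'})^{1/2}$. Then
\[
-e^\rho\Delta e^{-\rho}v=(D+\rho'-\partial_n)f,\qquad f=(D-\rho'+\partial_n)v,
\]
and integration by parts gives $\|f\|^2=\|\partial_nv\|^2+\|(D-\rho')v\|^2+M\|v\|^2$. The symbol $|\xi'|+\tau-i\xi_n$ has modulus comparable to $\tau+|\xi|$, and $x_n$ is bounded on the support of $f$. For $M\ge1$ and $\tau\ge\tau_0(M)$ we obtain
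\[
M^{1/2}\tau^{-1}\|v\|_1\le C\|f\|\le C'\|e^\rho\Delta e^{-\rho}v\|_{-1}.
\]
The lower order terms of $e^\rho Pe^{-\rho}v$ have $\|\cdot\|_{-1}$ norm at most $C\tau^{-1}\|v\|_1$. All these constants are independent of $M$, so these terms are absorbed for a large fixed $M$. Multiplication by $e^{\pm Mx_n^2/2}$, cut off outside $\overline Q$, is bounded in $\|\cdot\|_{\pm1}$ uniformly in $\tau$. This proves the first estimate.

That estimate and the factorization with $M=0$ give
\[
\|(1+d)\hat v\|\le C\|P_\tau v\|_{-1},\qquad d(\xi)=\big||\xi'|-\tau+i\xi_n\big|.
\]
Split $v=v'+v''$ into the frequencies $|\xi|<2\tau$ and $|\xi|\ge2\tau$. Since $\int_{|\xi|<2\tau}(1+d)^{-2}\d\xi\le C\tau^{n-2}\log\tau$, we have $\|v'\|_{L^\infty}\le C\tau^{n/2-3/4}\|P_\tau v\|_{-1}$. This suffices for $v'$, because $\delta^{n/2}\tau^{n/2-3/4}\le C\delta^{3/4}e^{\delta\tau}$. For $v''$ use $d\ge|\xi|/2$ and the consequence
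\begin{equation}\label{eq:sobolev}
\|w\|_{L^2(B)}\le C\delta^{3/4}\|w\|_{H^1(\RR^n)}
\end{equation}
of the Sobolev and H\"older inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear} for $\Gamma=\partial\Omega$]
By density, any two solutions with the same trace match.

\emph{Step 1: Continuation to half-spaces.} Let $y\in\Omega$, let $\delta$ be small, write $B_r=B_r(y)$, and let $f\in L^2(B_\delta)$ with $\|f\|=1$. Let $v\in H^1_0(Q)$ solve $L_1v=f$. By \eqref{eq:sobolev}, $\|v\|_{H^1}\le C\delta^{3/4}$ and $\|v\|_{L^2(B_{8\delta})}\le C\delta^{3/2}$.

For a unit vector $\theta$ put $\ell=\theta\cdot(x-y)$ and $Q_\theta=Q\cap\{\ell>4\delta\}$. The Hahn--Banach theorem and Lemma~\ref{lem:carleman} for $L_1^*$ and $-\ell$ yield, for each integer $\tau\ge\tau_0$, a function $v_\tau$ with
\[
L_1v_\tau=f\ \text{ in }Q,\qquad \|e^{\tau\ell}v_\tau\|_1\le C\delta^{3/4}e^{2\delta\tau}.
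\]
We may take $v_{\tau_0}=v$. The differences $h_\tau=v_\tau-v_{\tau+1}$ satisfy
\[
L_1h_\tau=0\ \text{ in }Q,\qquad \|e^{\tau\ell}h_\tau\|_{L^2(Q)}\le C\tau^{-1}\delta^{3/4}e^{2\delta\tau},\qquad \sum_\tau h_\tau=v\ \text{ in }H^1(Q_\theta).
\]
Replace $h_\tau$ inside $\Omega$ by the matching solution for $L_2$. The result is $h_\tau+z_\tau$ with $z_\tau\in H^1_0(\Omega)$, and $L_2(h_\tau+z_\tau)=0$ in all of $Q$. Hence $L_2z_\tau=(L_1-L_2)h_\tau$, and
\[
\|e^{\tau\ell}L_2z_\tau\|_{-1}\le C\|e^{\tau\ell}h_\tau\|_{L^2(Q)}.
\]
By Lemma~\ref{lem:carleman}, $\sum z_\tau$ converges in $H^1(Q_\theta)$, and
\[
\sum_\tau\|z_\tau\|_{L^2(Q_\theta\cap B_{8\delta})}\le C\delta^{3/2}\sum_\tau\tau^{-1}e^{-\delta\tau}\le C\delta^{3/2}|\log\delta| .
\]
The function $K_\theta=v+\sum z_\tau$ solves $L_2K_\theta=0$ in $Q_\theta$ and equals $v$ outside $\Omega$.

\emph{Step 2: Gluing.} A nonempty intersection of two open half-spaces is unbounded. So the convex set $Q_\theta\cap Q_{\theta'}$ is empty or meets $Q\setminus\overline\Omega$. By unique continuation, the $K_\theta$ define a single solution $K$ on $Q\setminus\overline B_{4\delta}$. A fixed number of the sets $Q_\theta$ cover $Q\setminus B_{5\delta}$, and thus
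\[
\|K\|_{L^2(B_{8\delta}\setminus B_{5\delta})}\le C\delta^{3/2}|\log\delta| .
\]
Multiply $K$ by a standard cutoff that vanishes on $B_{6\delta}$ and equals $1$ outside $B_{7\delta}$. The product $\tilde K\in H^1_0(Q)$ equals $v$ outside $\Omega$. The function $\tilde f=L_2\tilde K$ vanishes outside $B_{7\delta}$, and Caccioppoli's inequality gives $\|\tilde f\|\le C\delta^{-1/2}|\log\delta|$.

\emph{Step 3: Adjoint solutions are proportional.} Let $w_i\in H^1(\Omega)$ solve $L_i^*w_i=0$ and have the same trace. They belong to $W^{2,p}_{\rm loc}$ for all $p<\infty$, hence to $C^1(\Omega)$. The number $\B_{L_i}(V,w_i)$ depends only on the trace of $V$. Inserting matching solutions shows that it is independent of $i$. In particular, $\B_{L_1}(v,w_1)=\B_{L_2}(\tilde K,w_2)$. Extend the $w_i$ to elements of $H^1_0(Q)$ which agree outside $\Omega$, and test the equations for $v$ and $\tilde K$ with them. This gives $\int fw_1=\int\tilde fw_2$. As $f$ was arbitrary,
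\[
\|w_1\|_{L^2(B_\delta)}\le C\delta^{-1/2}|\log\delta|\,\|w_2\|_{L^2(B_{7\delta})}.
\]
If $w_2(y)=0$, the right-hand side is $o(\delta^{n/2})$, and so $w_1(y)=0$. Let $w_i^0>0$ be the solutions with trace $1$ and put $m=w_1^0/w_2^0$. By linearity, $w_1=mw_2$ for every pair as above.

\emph{Step 4: The coefficients.} For every solution of $L_2^*w=0$ in $H^1(\Omega)$ we now have
\begin{equation}\label{eq:jets}
0=L_1^*(mw)-mL_2^*w=\big(m(b_2-b_1)-2\nabla m\big)\cdot\nabla w+(L_1^*m-q_2m)w .
\end{equation}
These solutions approximate in $L^2(B)$ every $H^1$ solution on a ball $B\Subset\Omega$. Indeed, if $F\in L^2(B)$ is orthogonal to them, then the solution $V\in H^1_0(\Omega)$ of $L_2V=F$ has zero Cauchy data. So $V$ vanishes outside $B$, and $F$ is orthogonal to all solutions on $B$. By interior estimates, the approximation is locally in $C^1$. On small balls, rescaled to unit size, $L_2^*$ tends to $-\Delta$, and there are solutions close in $C^1$ to any given affine function. Hence the vectors $(w(y),\nabla w(y))$ fill $\RR^{n+1}$ for each $y$. Applying \eqref{eq:jets} to a countable dense set of solutions gives \eqref{eq:gauge}.

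In particular $\log m$ is Lipschitz on $\overline\Omega$, and $w_1^0=mw_2^0$ shows that $m=1$ on $\partial\Omega$. For matching solutions, $mV_1$ and $V_2$ therefore solve the same Dirichlet problem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear} in the smooth case]
Put $\beta=b_1-b_2$. For $h\in\D$ let $V,w,e$ have trace $h$ and solve $L_1V=L_2^*w=\Delta e=0$. The hypothesis gives $\B_{L_1}(V,w)=\B_{L_2}(V,w)$, that is, $\int V\beta\cdot\nabla w=\int(q_1-q_2)Vw$. Since the coefficients are smooth, $V-e$ and $w-e$ are $O(\|e\|)$ in $H^1_0(\Omega)$. Integration by parts yields
\[
\Big|\int_{\partial\Omega}(\beta\cdot\nu)h^2\d s\Big|\le C\|e\|^2_{L^2(\Omega)}.
\]
Harmonic extension is compact from $L^2(\partial\Omega)$ to $L^2(\Omega)$. Letting $h^2$ concentrate at a point, we find $\beta\cdot\nu=0$ on $\Gamma$.

Now write $L_j=-(\nabla+i\mathcal A_j)^2+p_j$ with $\mathcal A_j=ib_j/2$ and $p_j=q_j+\frac12\div\, b_j+\frac14|b_j|^2$. For Dirichlet data in $C_c^\infty(\Gamma)$, the values of $(\partial_\nu+i\mathcal A_j\cdot\nu)V_j$ on $\Gamma$ are independent of $j$. For smooth complex potentials and $n\ge3$, \cite[Corollary 1.2(ii)]{CFKU} states that this implies $p_1=p_2$ and $\mathcal A_2=\mathcal A_1-i\nabla\kappa/\kappa$, where $\kappa\in C^\infty(\overline\Omega)$ has no zeros and $\kappa=1$ on $\Gamma$. Here $\nabla\kappa/\kappa=\beta/2$ is real, so $\kappa>0$. Then $m=1/\kappa$ satisfies \eqref{eq:gauge}, and $\partial_\nu m=0$ on $\Gamma$. For matching solutions, $V_2-mV_1$ has zero Cauchy data on $\Gamma$ and hence vanishes.
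\end{proof}

\section{Identification of the transformed solutions}\label{sec:U}

Assume now that $\Lambda^\Gamma_{a_1,c_1}=\Lambda^\Gamma_{a_2,c_2}$ in setting (I) or (II). By Lemma~\ref{lem:bdry}, for $t\in\RR$ and $h\in\D$ the boundary values $A_i(\cdot,t)+h$ in \eqref{eq:semi} correspond to the same datum $g\in t+H^1_\Gamma$ for $i=1,2$.

Fix $\phi\in\D$ which vanishes somewhere, but not everywhere, on $\partial\Omega$. For $z=(t,s)\in\RR^2$ let $U_i^z=A_i(x,u_i^z)$ be the solution with boundary value $A_i(\cdot,t)+s\phi$. Then $U_i^0=0$, and Theorem~\ref{thm:exist} and Lemma~\ref{lem:C} give
\begin{equation}\label{eq:bilip}
\|U_i^{z'}-U_i^z\|_{C^\gamma(\overline\Omega)}\le C|z'-z|,\qquad U_i^{t',s}-U_i^{t,s}\ge\mu(t'-t)\quad\text{for }t'>t.
\end{equation}
In particular, $t\mapsto U_i^{t,s}(x)$ and $t\mapsto u_i^{t,s}(x)$ are bi-Lipschitz bijections of $\RR$.

We use the linearization method of Isakov \cite{Is} at almost every member of this family. Call $z=(t,s)$ \emph{regular} if the following holds for $i=1,2$. First, $\partial_tA_i(x,t)=a_i(x,t)$ for all $x$. Second, for a.e.\ $x$, the functions $A_i(x,\cdot)$ and $E_i(x,\cdot)$ are differentiable at $u_i^z(x)$ with derivatives $a_i$ and $\nabla_xa_i$. Bi-Lipschitz maps preserve null sets, so by Fubini's theorem $(t,s)$ is regular for every $s$ and a.e.\ $t$.

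\begin{theorem}\label{thm:psi}
There is a positive Lipschitz function $\psi$ on $\overline\Omega$ with $\Delta\psi\in L^\infty(\Omega)$ such that $U_2^z=\psi U_1^z$ for all $z$. For regular $z$, the relations \eqref{eq:gauge} hold with $m=\psi$ and
\begin{equation}\label{eq:lincoef}
b_i=(\nabla_x\log a_i)(x,u_i^z),\qquad q_i=c_i/a_i(x,u_i^z).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: Linearization.} Let $z$ be regular, $\lambda\in\RR$ and $h\in\D$. Perturb the boundary value to $A_i(\cdot,t+\eps\lambda)+s\phi+\eps h$. The difference quotients of the solutions are bounded in $H^1\cap C^\gamma$. They solve equations with the coefficients \eqref{eq:quot}, which converge a.e.\ to \eqref{eq:lincoef} as $\eps\to0$. Hence they converge, weakly in $H^1$ and uniformly, to the solutions of $L_iV_i=0$ with boundary values $\lambda a_i(\cdot,t)+h$. Since the Dirichlet-to-Neumann maps agree, $V_1$ and $V_2$ match. In setting (II), $u_i^z$ is H\"older continuous and then smooth by Schauder theory, so $b_i$ and $q_i$ are smooth.

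Taking $\lambda=0$, we see that Theorem~\ref{thm:linear} applies. It provides a function $m_z$ with $V_2=m_zV_1$ for all $\lambda$ and $h$. In particular,
\begin{equation}\label{eq:parallel}
\nabla_zU_2^z(x)=m_z(x)\nabla_zU_1^z(x)\qquad\text{for all }x\in\Omega .
\end{equation}

\emph{Step 2: $U_2$ is a function of $x$ and $U_1$.} For smooth equations, arguments of this type appear in \cite{JNS,Lin}. Define $\Psi\in C(\overline\Omega\times\RR)$ by $\Psi(x,U_1^{t,0}(x))=U_2^{t,0}(x)$, so that $\Psi(x,0)=0$. For fixed $x\in\Omega$, the map $(t,s)\mapsto(U_1^{t,s}(x),s)$ is a bi-Lipschitz change of coordinates in $\RR^2$. In the new coordinates $U_2^z(x)$ is Lipschitz, and by \eqref{eq:parallel} its $s$-derivative vanishes a.e. Therefore
\[
U_2^z(x)=\Psi(x,U_1^z(x))\qquad\text{for all }x\text{ and }z .
\]

\emph{Step 3: $\Psi(x,\cdot)$ is linear.} Fix $x_0\in\Omega$ and $R,S\in\RR$. For $s>0$ choose $t(s)$ with $U_1^{t(s),s}(x_0)=0$. Then $|t(s)|\le Cs$ by \eqref{eq:bilip}. By compactness, $U_1^{t(s),s}/s$ converges uniformly, along a sequence $s\to\infty$, to a solution of $LV=0$ with $L\in\C$ and $V(x_0)=0$. Its boundary value is $\phi+\lim A_1(\cdot,t(s))/s$. The last limit vanishes everywhere or nowhere, because $\alpha|t|\le|A_1(x,t)|\le|t|/\alpha$. By the choice of $\phi$ we get $V\not\equiv0$. Unique continuation and Harnack's inequality show that $V$ takes both signs in every ball around $x_0$. By the intermediate value theorem, there are parameters $z_k$ and points $x_k\to x_0$ with
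\[
U_1^{z_k}(x_0)=0,\qquad U_1^{z_k}(x_k)=R .
\]
Choose $z_k'=z_k+(\lambda_k,0)$ with $U_1^{z_k'}(x_0)=S$. Then $|\lambda_k|\le|S|/\mu$, so the increments $W_{i,k}=U_i^{z_k'}-U_i^{z_k}$ are bounded in $C^\gamma(\overline\Omega)$. Their values at $x_0$ are $S$ and $\Psi(x_0,S)$, respectively. Passing to the limit in
\[
W_{2,k}(x_k)=\Psi\big(x_k,R+W_{1,k}(x_k)\big)-\Psi(x_k,R)
\]
gives $\Psi(x_0,S)=\Psi(x_0,R+S)-\Psi(x_0,R)$.

By continuity, $\Psi(x,U)=\psi(x)U$ with a positive $\psi\in C(\overline\Omega)$. Since $\partial_tU_1^z\ge\mu$, \eqref{eq:parallel} shows that $m_z=\psi$ for all regular $z$. Finally, \eqref{eq:gauge} bounds $\nabla\psi$ and $\Delta\psi$.
\end{proof}

\section{Identification of $a$ and $c$}\label{sec:ac}

We keep the assumptions of Section~\ref{sec:U}. Put $X=\nabla\psi$ and define $\Phi$ by
\begin{equation}\label{eq:Phi}
A_2(x,\Phi(x,u))=\psi(x)A_1(x,u).
\end{equation}
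Then $u_2^{t,0}=\Phi(x,u_1^{t,0})$. The boundary conditions and Lemma~\ref{lem:bdry} give
\begin{equation}\label{eq:Phibdry}
\Phi(x,u)=u\quad\text{for }x\in\partial\Omega,\qquad \psi=1\quad\text{on }\Gamma .
\end{equation}
We apply Theorem~\ref{thm:psi} with $s=0$ and change variables from $t$ to $u=u_1^{t,0}(x)$. Writing $v=\Phi(x,u)$, we obtain for a.e.\ $(x,u)$, or equivalently for a.e.\ $(x,v)$,
\begin{align}
(\nabla_x\log a_2)(x,v)&=(\nabla_x\log a_1)(x,u)+2X/\psi,\label{eq:first}\\
X\cdot(\nabla_x\log a_1)(x,u)&=\psi\Big(\frac{c_1}{a_1(x,u)}-\frac{c_2}{a_2(x,v)}\Big)-\Delta\psi.\label{eq:zeroth}
\end{align}
Integrating \eqref{eq:first} against $a_2\d v=\psi a_1\d u$ gives $E_2(x,\Phi)=\psi E_1+2A_1X$ for a.e.\ $x$ and all $u$. We insert this into the $x$-derivative of \eqref{eq:Phi}, computed by \eqref{eq:chain}. It follows that each of the Lipschitz functions $\Phi(\cdot,u)$ satisfies
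\begin{equation}\label{eq:gradPhi}
a_2(x,\Phi)\nabla_x\Phi=-A_1(x,u)X\qquad\text{a.e.\ in }\Omega .
\end{equation}

Equations \eqref{eq:first} and \eqref{eq:zeroth} couple $a_1$ and $a_2$ at different, unknown values of the solution. We remove this coupling by passing to suprema and infima, which is possible because $c_1,c_2\ge0$.

\begin{theorem}\label{thm:rigid}
At a.e.\ point where $\nabla\psi\ne0$, we have $\oa_1=\ua_1$ and $\oa_2=\ua_2$.
\end{theorem}

\begin{proof}
By \eqref{eq:zeroth} and Fubini's theorem, for a.e.\ $u$ the function $f=a_1(\cdot,u)$ satisfies
\[
X\cdot\nabla\log f\le\psi(c_1/f-c_2/\oa_2)-\Delta\psi\qquad\text{a.e.\ in }\Omega .
\]
This inequality passes to the maximum of two such functions, since its gradient agrees a.e.\ with that of a function attaining it. It also passes to uniform limits with bounded gradients. Now $\oa_1$ is the supremum of countably many of these functions $f$: choose a maximizing sequence at each point of a countable dense set. So the inequality holds for $f=\oa_1$. The same reasoning applies to $\ua_1$ and, in view of \eqref{eq:first}, to $\oa_2$ and $\ua_2$. We obtain
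\begin{align*}
X\cdot\nabla\log\oa_1&\le\psi(c_1/\oa_1-c_2/\oa_2)-\Delta\psi\le X\cdot\nabla\log(\oa_2/\psi^2),\\
X\cdot\nabla\log\ua_1&\ge\psi(c_1/\ua_1-c_2/\ua_2)-\Delta\psi\ge X\cdot\nabla\log(\ua_2/\psi^2).
\end{align*}
Introduce the Lipschitz functions
\[
d_1=\oa_1-\ua_1,\qquad d_2=\frac{\oa_2-\ua_2}{\psi^2},\qquad \omega=\log\frac{\oa_2}{\ua_2}-\log\frac{\oa_1}{\ua_1}.
\]
Subtracting the two lines, and using $\div(fX)=f(X\cdot\nabla\log f+\Delta\psi)$, we find
\begin{equation}\label{eq:three}
X\cdot\nabla\omega\ge0,\qquad
\div(d_1X)\le\frac{\psi c_2\ua_1}{\ua_2}(1-e^{-\omega}),\qquad
\div(d_2X)\ge\frac{c_1\ua_2}{\psi\ua_1}(e^{\omega}-1).
\end{equation}
For $x\in\partial\Omega$, \eqref{eq:Phi} and \eqref{eq:Phibdry} give $a_2(x,\cdot)=\psi(x)a_1(x,\cdot)$ a.e., and hence $\omega(x)=0$. With $\omega_\pm=\max(\pm\omega,0)$, we may thus test the third inequality with $\psi\omega_+$ and the second with $\omega_-/\psi$. This yields
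\[
\int_\Omega d_2\big(\psi X\cdot\nabla\omega_++\omega_+|X|^2\big)\d x\le0,\qquad
\int_\Omega d_1\Big(\!-\frac{X\cdot\nabla\omega_-}{\psi}+\frac{\omega_-|X|^2}{\psi^2}\Big)\d x\le0 .
\]
All four terms are nonnegative by the first inequality in \eqref{eq:three}. Moreover, $d_2>0$ where $\omega>0$, and $d_1>0$ where $\omega<0$. So $X=0$ on the open set $\{\omega\ne0\}$, and \eqref{eq:three} improves to
\[
\div(d_1X)\le0\le\div(d_2X)\qquad\text{a.e.\ in }\Omega .
\]
Let $\eta=1-\Phi(\cdot,1)$. By \eqref{eq:Phibdry} and \eqref{eq:gradPhi}, $\eta=0$ on $\partial\Omega$ and $\nabla\eta=\lambda X$ with a function $\lambda\ge\alpha^2$. Testing the last two inequalities with $\eta_-$ and $\eta_+$ gives
\[
\int_{\{\eta<0\}}\lambda d_1|X|^2\d x\le0,\qquad \int_{\{\eta>0\}}\lambda d_2|X|^2\d x\le0 .
\]
Also $X=\nabla\eta/\lambda=0$ a.e.\ on $\{\eta=0\}$. So at a.e.\ point with $X\ne0$, one of $d_1,d_2$ vanishes. Since $\omega=0$ there, both vanish.
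\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with an identity that serves for both directions. Let $\psi$ be positive and Lipschitz and satisfy (i) and (ii). Then $A_2(x,t)=\psi A_1(x,\psi t)$, and \eqref{eq:chain} and (ii) give
\[
E_2(x,t)=\psi E_1(x,\psi t)+2\oa_1\psi t\nabla\psi .
\]
By continuity in $t$, this holds for a.e.\ $x$ and all $t$. Let $u_1=\psi u_2\in H^1(\Omega)$ and $J_i=a_i(x,u_i)\nabla u_i$. Then \eqref{eq:chain} and (ii) show that $J_2=\psi J_1-\oa_1u_1\nabla\psi$ and $J_1\cdot\nabla\psi=\oa_1\nabla u_1\cdot\nabla\psi$. Whenever $v$ and $u_1v$ belong to $H^1(\Omega)$, we therefore have
\begin{multline}\label{eq:identity}
\int_\Omega J_1\cdot\nabla(\psi v)+c_1u_1\psi v\d x-\int_\Omega J_2\cdot\nabla v+c_2u_2v\d x\\
=\int_\Omega\oa_1\nabla\psi\cdot\nabla(u_1v)+(c_1\psi-c_2/\psi)u_1v\d x .
\end{multline}

Suppose that $\psi$ is as in the theorem, and let $u_1$ solve \eqref{eq:quasi} for $(a_1,c_1)$. For $v\in\D$ the right-hand side of \eqref{eq:identity} vanishes by (iii). Since $\psi=1$ on $\partial\Omega$, the function $u_2=u_1/\psi$ solves \eqref{eq:quasi} for $(a_2,c_2)$ with the same boundary value and the same flux on $\Gamma$.

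Conversely, let the maps agree and take $\psi$ from Theorem~\ref{thm:psi}. Theorem~\ref{thm:rigid} gives (ii). Together with \eqref{eq:Phi} and \eqref{eq:gradPhi}, it also gives
\[
\nabla_x(\psi\Phi)=\Big(\Phi-\frac{A_2(x,\Phi)}{a_2(x,\Phi)}\Big)\nabla\psi=0 .
\]
By \eqref{eq:Phibdry}, it follows first that $\Phi(x,u)=u/\psi(x)$ and then that $\psi=1$ on all of $\partial\Omega$. Differentiating \eqref{eq:Phi} in $u$ yields (i). Finally, use \eqref{eq:identity} with $u_i=u_i^{1,0}$. By \eqref{eq:bilip}, $u_1$ lies between positive constants, so we may take $v=\zeta/u_1\in H^1_\Gamma$ with $\zeta\in\D$. The left-hand side vanishes because the maps agree, and this is (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $c=0$ a.e.\ in the interior of $\lin(a)$, and let $(a_2,c_2)$ produce the same data as $(a_1,c_1)=(a,c)$. By (iii), $\psi\in W^{2,p}_{\rm loc}(\Omega)$ for all $p<\infty$. Hence
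\[
F=-\div(\oa\nabla\psi)=c_2/\psi-c\psi
\]
vanishes a.e.\ on $\{\nabla\psi=0\}$. The set $\{\nabla\psi\ne0\}$ is open and lies in $\lin(a)$ by (ii), so $F=c_2/\psi\ge0$ a.e.\ on it. Choose $v\in H^1_\Gamma$ with $\div(\oa\nabla v)=0$ and $v>0$ in $\Omega$. By (iii) and $\psi-1\in H^1_0(\Omega)$, we have $\int Fv=\int\oa\nabla\psi\cdot\nabla v=0$. Thus $F=0$ and $\psi=1$, and the two pairs coincide.

Otherwise there is a ball $B\Subset\Omega$ contained in $\lin(a)$ on which $c\not\equiv0$. Let $h\in H^1_0(B)$ solve $-\div(\oa\nabla h)=c$. Then $0\not\equiv h\in C^1(\overline B)$. Extend $h$ by zero, put $\psi=1-\eps h^2$, and define
\[
a_2=\psi^2a,\qquad c_2=\psi\big(c\psi-\div(\oa\nabla\psi)\big)=\psi\big(c(\psi-2\eps h)+2\eps\oa|\nabla h|^2\big).
\]
For small $\eps>0$ this pair is admissible, differs from $(a,c)$, and satisfies (i)--(iii). In setting (II), shrink $B$ so that $c>0$ on $\overline B$ and use instead $\psi=1+\eps\chi$ with $0\not\equiv\chi\in C_c^\infty(B)$, which gives a smooth pair.
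\end{proof}

\section{Discussion}\label{sec:disc}

No regularity of $a$ in $u$ is needed in setting (I). Some regularity in $x$ is necessary, since uniqueness fails for bounded measurable $a=a(x)$ and $c=0$ when $n=3$ \cite{O2}. We do not claim that the Lipschitz condition is optimal.

For $\Gamma\ne\partial\Omega$ we have treated only smooth coefficients and $n\ge3$. These restrictions enter solely through the linear Theorem~\ref{thm:linear}. Our proof also uses boundary data of arbitrary size, and it uses that the constant prescribed outside $\Gamma$ can be varied. It does not cover small data, or data that vanish outside $\Gamma$.

\end{document}
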